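\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}

\title[Non-formality of the Ceva Milnor fiber]{Non-formality of the Ceva Milnor fiber via an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zuber showed that the tangent cone formula fails for the Milnor fiber $F$ of the Ceva arrangement, so that $F$ is not $1$-formal. We give a short proof, based on one explicit map from $F$ onto a compact elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Cb[x,y,z]$ be a product of linear forms defining a line arrangement in $\Pb^2$. The complement of the arrangement is formal \cite{Br73}, but its finite cover $F=f^{-1}(1)\subset\Cb^3$, the Milnor fiber, need not be. The first example is due to Zuber \cite{Zu10}, and this note gives a simpler proof of his theorem.

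For a smooth connected complex quasi-projective variety $X$, the first characteristic and resonance varieties are
\begin{align*}
V_1^1(X)&=\{\mathcal L\in H^1(X,\Cb^*) : H^1(X,\mathcal L)\neq0\},\\
R_1^1(X)&=\{a\in H^1(X,\Cb) : H^1(H^\bullet(X,\Cb),a\cup{})\neq0\}.
\end{align*}
Thus a class $a\ne0$ lies in $R_1^1(X)$ exactly when $a\cup b=0$ for some $b\in H^1(X,\Cb)\setminus\Cb a$. By a theorem of Dimca, Papadima and Suciu \cite[Theorem A]{DPS09}, if $X$ is $1$-formal, then $R_1^1(X)$ equals the tangent cone $TC_1V_1^1(X)$ of $V_1^1(X)$ at the trivial local system.

The Ceva arrangement is given by
$$ f=(x^3-y^3)(x^3-z^3)(y^3-z^3). $$
Its Milnor fiber $F$ is a smooth connected affine surface.

\begin{thm}[Zuber]\label{main}
We have $R_1^1(F)\neq TC_1V_1^1(F)$. Hence $F$ is not $1$-formal.
\end{thm}

Zuber lifts a pencil of cubics to a map from $F$ to a thrice-punctured elliptic curve. He then uses the monodromy eigenspaces of $H^1(F,\Cb)$, their Hodge types, and weights in $H^2(F,\Cb)$ to obtain two distinct components that would have to meet outside $0$. Suciu \cite{Su26} has extended this method to a class of arrangements with two reduced $3$-multinets.

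We map $F$ instead onto a \emph{compact} plane cubic $E$. The map lifts to $\Cb^3\setminus\{0\}$, so the classes pulled back from $H^1(E,\Cb)$ are resonant. It is onto with connected generic fiber, so none of them except $0$ is in the tangent cone. The inequality in Theorem \ref{main} then needs only Arapura's theorem, which both earlier proofs also use. No monodromy eigenspace, Betti number or mixed Hodge structure of $F$ is computed or quoted.

The ingredients have precedents. The punctured cone over $E$, through which our map factors, is an instance of Morgan's example of a variety that is not $1$-formal \cite{Mo78}. Proposition \ref{crit} is a variant of \cite[Proposition 7.2]{DPS09}, which says that an admissible map from a $1$-formal variety onto a compact curve of positive genus is injective on $H^2$; we prove the variant directly. The sextics $P,Q$ of Section \ref{example} span the known pencil of the full monomial arrangement \cite{FY07}, and identities like \eqref{id} are used to construct elliptic pencils in \cite{CL14}. Our contribution is to see that this pencil gives a map on $F$ to which such a criterion applies.

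\section{Components of the characteristic variety and maps to curves}

\subsection{}
From now on, cohomology has complex coefficients unless otherwise indicated, and curves are smooth and connected. A morphism from $X$ to a curve is \emph{admissible} if it is onto and its generic fiber is connected.

Arapura's theorem \cite[Section V]{Ar97} (see also \cite[Section 2.2]{Su26}) states that every positive-dimensional irreducible component of $V_1^1(X)$ through $1$ is a subtorus $\psi^*H^1(S,\Cb^*)$, where $\psi:X\to S$ is admissible and $\chi(S)<0$. So every nonzero element of $TC_1V_1^1(X)$ lies in $\psi^*H^1(S)$ for some such $\psi$.

We also use the standard fact that \emph{a non-constant morphism from a smooth connected variety to a curve is injective on $H^1$}. Indeed, by restriction we may assume that the source is a curve. After finitely many points are removed, the morphism is a finite covering, and both removing points and passing to a finite covering are injective on $H^1$.

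\subsection{}
Maps onto a compact elliptic curve give the following criterion.

\begin{prop}\label{crit}
Let $X$ be a smooth connected quasi-projective surface, and let $\phi:X\to E$ be an admissible map onto a compact curve of genus $1$. Suppose that $\phi^*H^2(E)=0$. Then, for every nonzero $\alpha\in H^1(E)$, the class $\phi^*\alpha$ lies in $R_1^1(X)$ but not in $TC_1V_1^1(X)$.
\end{prop}

\begin{proof}
Complete $\alpha$ to a basis $\alpha,\beta$ of $H^1(E)$. The classes $\phi^*\alpha$ and $\phi^*\beta$ are linearly independent, and their product is $\phi^*(\alpha\cup\beta)=0$. Hence $\phi^*\alpha\in R_1^1(X)$.

Suppose that $\phi^*\alpha\in TC_1V_1^1(X)$. Then $\phi^*\alpha\in\psi^*H^1(S)$ for an admissible map $\psi:X\to S$ with $\chi(S)<0$. A generic fiber $Z$ of $\psi$ is a smooth connected curve on which $\phi^*\alpha$ vanishes. So $\phi|_Z$ is not injective on $H^1$, and must be constant. It follows that $\phi=\kappa\circ\psi$ for a rational map $\kappa$ from $S$ to $E$, whose graph is the closure of $(\psi,\phi)(X)$. Since $S$ is a smooth curve and $E$ is compact, $\kappa$ is a morphism.

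For generic $e\in E$, the finite set $\kappa^{-1}(e)=\psi(\phi^{-1}(e))$ is connected, so it is a single point. Thus $\kappa$ is a birational morphism of smooth curves, hence an open immersion. It is onto because $\phi$ is. Therefore $S\simeq E$, which contradicts $\chi(S)<0$.
\end{proof}

\section{The example}\label{example}

Set
$$ P=x^3(y^3-z^3),\qquad Q=y^3(z^3-x^3),\qquad T=xyz. $$
Since $P+Q=z^3(y^3-x^3)$, we have
\begin{equation}\label{id}
PQ(P+Q)=T^3f.
\end{equation}
Let $E\subset\Pb^2$ be the smooth cubic $uv(u+v)=w^3$.

\begin{lemma}\label{adm}
The formula $\phi=[P:Q:T]$ defines an admissible map $\phi:F\to E$.
\end{lemma}

\begin{proof}
Each of the planes $x=0$, $y=0$, $z=0$ meets $F$, and no two coordinates vanish together on $F$. On these three plane sections, $(P,Q,T)$ is a nonzero multiple of $(0,1,0)$, $(1,0,0)$, $(1,-1,0)$ respectively. Elsewhere $T\ne0$. So $\phi$ is defined on all of $F$, it maps to $E$ by \eqref{id}, and its image contains the three points of $E$ with $w=0$.

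Any other point of $E$ is $[\lambda:\mu:1]$ with $\lambda\mu(\lambda+\mu)=1$. It remains to show that its fiber is non-empty and connected. This fiber is the subset of $(\Cb^*)^3$ where $P=\lambda T$ and $Q=\mu T$, because these equations imply $f=1$ by \eqref{id}. In the coordinates $s=z/x$, $t=z/y$ and $z$, they read
$$ z^3(1-t^3)=\lambda(st)^2,\qquad z^3(s^3-1)=\mu(st)^2. $$
So the fiber is the triple covering
$$ z^3=\frac{\lambda(st)^2}{1-t^3} $$
of the open set $st(1-t^3)\neq0$ in the smooth connected cubic $\lambda s^3+\mu t^3=\lambda+\mu$. At the point $(1,1)$ of this cubic, $t-1$ is a local coordinate, so the function under the cube root has a simple pole. A small loop around this point therefore permutes the three sheets cyclically, and the covering is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The composite $F\to E\subset\Pb^2$ factors through $\Cb^3\setminus\{0\}$ by means of $(P,Q,T)$. Since $H^2(\Cb^3\setminus\{0\})=0$ and the restriction $H^2(\Pb^2)\to H^2(E)$ is onto, we get $\phi^*H^2(E)=0$. By Lemma \ref{adm} and Proposition \ref{crit}, $R_1^1(F)\neq TC_1V_1^1(F)$. By \cite[Theorem A]{DPS09}, $F$ is not $1$-formal.
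\end{proof}

\noindent{\bf Remark.} The same proof applies to $f=(x^m-y^m)(x^m-z^m)(y^m-z^m)$ for every $m=3k$, $k\ge1$. Take $P=x^m(y^m-z^m)$, $Q=y^m(z^m-x^m)$ and $T=(xyz)^k$. Then \eqref{id} still holds, and the fiber over $[\lambda:\mu:1]$ is the $m$-fold covering $z^m=\lambda(st)^{2k}/(1-t^m)$ of an open subset of the Fermat curve $\lambda s^m+\mu t^m=\lambda+\mu$. The simple pole at $(1,1)$ again makes it connected. This recovers the infinite family of non-$1$-formal Milnor fibers found by Suciu \cite{Su26}.

\end{document}
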